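\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,enumitem,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Positive mass for SMMSs with arbitrary ends]{A sharp positive mass theorem for smooth metric measure spaces with arbitrary ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

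\begin{document}

\begin{abstract}
We prove a positive mass theorem, with rigidity, for complete smooth metric measure spaces of dimension $n\ge3$ that have one asymptotically Euclidean end and arbitrary other ends. With no restriction on the weight, the theorem holds exactly when the dimensional parameter $m$ lies outside $[-n,0]$. For $-n\le m\le 1-n$ we find the optimal growth of the weight under which it remains true. This extends the theorem of Law--Lopez--Santiago. Applications include a sharp bound for the capacity of the set where the weight is large, and the exact range of the coefficient in the positive mass theorem of Brendle--Wang.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The positive mass theorem says that nonnegative scalar curvature forces an asymptotically Euclidean (AE) manifold to have nonnegative ADM mass. Our conventions for these terms are collected in \S\ref{subsec:AE}.

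\begin{theorem}\label{thm:PMT}
Let $(M^n,g)$, $n\ge3$, be a complete AE manifold with scalar curvature $R\ge0$. Then $\mass(g)\ge0$, and $\mass(g)=0$ only for Euclidean space.
\end{theorem}

This is due to Schoen and Yau \cite{SY79} for $n\le7$ and to Witten \cite{Witten} for spin manifolds. Higher dimensions are treated in \cite{SY22,Lohkamp,BHHSZ} and by Brendle and Wang \cite{BW1}. It is enough for one end to be AE, the others being merely complete; see \cite{LUY,LLU,Zhu,BW1}.

We are concerned with the version of this theorem for a \emph{smooth metric measure space} (SMMS) $\mathcal M=(M^n,g,e^{-f}d\vol_g,m)$. Here $f\in C^\infty(M)$ is the weight and $m\in(\R\setminus\{0\})\cup\{\infty\}$. The role of scalar curvature is played by
\[
R^m_f=R+2\Delta f-\Big(1+\frac1m\Big)|\nabla f|^2 ,
\]
and $R_f=R^\infty_f$ is Perelman's weighted scalar curvature. Baldauf and Ozuch \cite{BO} introduced the \emph{weighted mass}
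\begin{equation}\label{eq:wmass}
\mass_f(g)=\lim_{\rho\to\infty}\int_{S_\rho}(\del_ig_{ij}-\del_jg_{ii}+2\del_jf)\,\mathbf n_j\,dA .
\end{equation}
They proved its positivity for spin manifolds with $R_f\ge0$, and Chu and Zhu \cite{CZ} did so for $n\le7$. Law, Lopez and Santiago then obtained the following.

\begin{theorem}[{\cite[Theorems 1.3 and 1.6]{LLS}}]\label{thm:LLS}
Let $\mathcal M$ be a complete SMMS whose only end is AE, with $3\le n\le7$ or $M$ spin. Suppose $R^m_f\ge0$, where $m\le1-n$ or $0<m\le\infty$. Then $\mass_f(g)\ge0$. If $m\ne1-n$, equality holds only when $(M,g)$ is Euclidean space and $f\equiv0$.\footnote{The value $m=1-n$ is not excluded from the rigidity statement in \cite{LLS}, but it has to be. For every $f\in C_c^\infty(\R^n)$, the metric $e^{2f/(n-1)}\delta$ has $R^{1-n}_f=0$ and zero weighted mass.}
\end{theorem}

Their proof applies Theorem \ref{thm:PMT} to the metric
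\begin{equation}\label{eq:gtilde}
\tilde g=e^{-\frac{2f}{n-1}}g .
\end{equation}
Conformal reductions have since given a weighted Penrose inequality \cite{McC1}, and have been applied in \cite{McC2,Oronzio} to the mass for non-gradient drifts introduced in \cite{MO}. If $M$ has further ends on which $f$ is unbounded, however, then $\tilde g$ can be incomplete and the reduction breaks down.

The closest result that allows such ends is due to Brendle and Wang \cite[Theorem 1.5]{BW1}. For $n\ge4$ and Schwarzschild-type asymptotics, they prove $\mass_f(g)>0$ under a strict form of the condition
\begin{equation}\label{eq:BW}
\int_M\big(2|\nabla\phi|^2+R^m_f\phi^2\big)e^{-f}\,d\vol_g\ge0\qquad\text{for all }\phi\in\A,
\end{equation}
with $m=-(n+2)$, that is, with coefficient $1+\frac1m=\frac{n+1}{n+2}$. Throughout, $\A$ is the set of $\phi\in H^1_{\rm loc}(M)$ that equal $1$ far out in the AE end $\E$ and vanish outside the union of $\E$ and a compact set. X.~Wang \cite{Wang} gave a spinorial proof on spin manifolds, which also covers the non-strict condition. He observed that his estimates work precisely for coefficients larger than $\frac n{n+1}$. Related thresholds occur in spectral and weighted obstructions to positive scalar curvature \cite{HKKZ,CS,Liu,BZ}.

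Our results, described next, determine for each $m$ how fast the weight may grow before positivity of the mass is lost.

\subsection{A positive mass theorem with arbitrary ends}

Put
\[
a=\frac{4(n-1)}{n-2},\qquad c_m=\frac1m+\frac1{n-1},\qquad b_m=\sqrt{n(n-1)c_m}\quad(\text{when }c_m\ge0).
\]
Then $b_m>1$ for $m<-n$ and for $0<m\le\infty$, and $b_m$ decreases from $1$ to $0$ as $m$ increases from $-n$ to $1-n$. We write $d$ for the $g$-distance to a fixed point $x_0$.

\begin{theorem}\label{thm:main}
Let $\mathcal M$ be a complete SMMS of dimension $n\ge3$ with an AE end and $R^m_f\ge0$. Assume one of the following.
\begin{enumerate}[label=(\roman*)]
\item $m<-n$ or $0<m\le\infty$.
\item $m=-n$, and for every $\eps>0$ there is $C_\eps$ with $f\le\eps d+C_\eps$.
\item $-n<m<1-n$, and $f\le\Lambda\log(1+d)+C$ for some $C$ and some $\Lambda<\frac{n-1}{1-b_m}$.
\item $m=1-n$, and $f\le(n-1)\log(1+d)+C$ for some $C$.
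\end{enumerate}
Then:
\begin{enumerate}[label=(\alph*)]
\item The weighted mass satisfies
\begin{equation}\label{eq:main}
\mass_f(g)\ \ge\ \inf_{\phi\in\A}\int_M\Big(a|\nabla\phi|^2+\big(R^m_f+c_m|\nabla f|^2\big)\phi^2\Big)e^{-\frac{n-2}{n-1}f}\,d\vol_g\ \ge\ 0 .
\end{equation}
\item $\mass_f(g)=0$ if and only if $(M,\tilde g)$ is Euclidean space. For $m\ne1-n$, this happens if and only if $(M,g)$ is Euclidean space and $f\equiv0$.
\end{enumerate}
\end{theorem}

When $M$ has a single end, $f$ is bounded and the growth conditions are automatic. So Theorem \ref{thm:main} contains Theorem \ref{thm:LLS}.

The proof uses the term $c_m|\nabla f|^2$ in the scalar curvature of $\tilde g$ to compensate for incompleteness. This term lets us build a shielding function in the sense of Lesourd--Unger--Yau \cite{LUY}, which we regard as a second fundamental form, following Lee--Lesourd--Unger \cite{LLU}. We then replace the other ends by a compact piece and apply the one-ended spacetime positive energy theorem. That theorem is classical when $n\le7$ or $M$ is spin. In the remaining cases we rely on the 2026 preprints \cite{HKLZ,BW2}.

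\subsection{Sharpness}

Each of the bounds in Theorem \ref{thm:main} is optimal, and no theorem holds for the remaining values of $m$.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$. In each case below there is a complete SMMS with an AE end such that $R^m_f\ge0$ and $\mass_f(g)<0$.
\begin{enumerate}[label=(\alph*)]
\item $m=-n$ and $f\le\eps d+C$, for any prescribed $\eps>0$.
\item $-n<m<1-n$ and $f\le\frac{n-1}{1-b_m}\log(1+d)+C$.
\item $m=1-n$ and $f\le\Lambda\log(1+d)+C$, for any prescribed $\Lambda>n-1$.
\item $1-n<m<0$, $M=\R^n$, and $f$ has compact support.
\end{enumerate}
\end{theorem}

In particular, the range of $m$ in Theorem \ref{thm:LLS} is too large once arbitrary ends are allowed. The construction for (d) also answers a question about harmonic spinors left open in \cite[\S4.3]{LLS}; see Proposition \ref{prop:spinors}.

\subsection{Capacity and integral curvature conditions}

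The mass controls the size of the weight. For $t>0$ let
\[
\Capa(t)=\inf\Big\{\int_M|\nabla\psi|^2\,d\vol_{\tilde g}\ :\ \psi\in\A,\ \psi=0\text{ on }\{|f|\ge t\}\Big\},
\]
where the norm is taken in $\tilde g$. This is the $\tilde g$-capacity of $\{|f|\ge t\}$ together with the other ends.

\begin{theorem}\label{thm:cap}
Under the hypotheses of Theorem \ref{thm:main}, let $m\ne1-n$ and $\kappa=\sqrt{c_m/a}$. Then for all $t>0$,
\[
\mass_f(g)\ \ge\ a\,\sin^2\!\big(\min\{\kappa t,\tfrac\pi2\}\big)\,\Capa(t).
\]
For each such $m$ and each $t<\frac\pi{2\kappa}$ the constant is optimal, even for $M=\R^n$.
\end{theorem}

This strengthens Theorem \ref{thm:LLS} in the one-ended case as well. For $f\equiv0$ and large $t$ it reduces to the mass--capacity inequality of Bray \cite{Bray}, whose version for arbitrary ends is discussed in \cite{Bi}.

We also find the exact range of the coefficient in \eqref{eq:BW}. Set $\lambda_s(g)=\inf_{\phi\in\A}\int_M(s|\nabla\phi|^2+R\phi^2)\,d\vol_g$, which may be $-\infty$.

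\begin{theorem}\label{thm:integral}
Let $(M^n,g)$, $n\ge3$, be complete with an AE end.
\begin{enumerate}[label=(\alph*)]
\item If $0<s<\frac{4n}{n-1}$, then $\mass(g)\ge\lambda_s(g)$, with equality only for Euclidean space.
\item Let $f$ be a weight for which the end is AE, and suppose \eqref{eq:BW} holds with $1+\frac1m>\frac n{n+1}$. Then $\mass_f(g)\ge0$, with equality only when $(M,g)$ is Euclidean space and $f\equiv0$.
\item Part (a) is false for $s=\frac{4n}{n-1}$, and part (b) is false for $1+\frac1m=\frac n{n+1}$.
\end{enumerate}
\end{theorem}

Thus the range suggested by the spinorial estimates of \cite{Wang} is valid without a spin structure, comes with rigidity, and cannot be enlarged. For non-spin manifolds with $n\ge8$ this builds on \cite{BW1}, and is not an independent proof of the result there.

\subsection*{Organization}
Section \ref{sec:PMT} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:examples} the examples for Theorem \ref{thm:sharp}. Section \ref{sec:applications} proves Theorems \ref{thm:cap} and \ref{thm:integral}. It ends with a weighted Penrose inequality, which is conditional on the spacetime Penrose inequality.

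\section{Positive mass theorems}\label{sec:PMT}

After fixing conventions in \S\ref{subsec:AE} and solving a linear equation in \S\ref{subsec:linear}, we prove a mass bound for a class of incomplete metrics in \S\ref{subsec:shield}. In \S\ref{subsec:proof} we show that $\tilde g$ belongs to this class.

\subsection{Asymptotically Euclidean ends and mass}\label{subsec:AE}

Manifolds are connected and, unless stated otherwise, have no boundary. Metrics and weights are smooth. Fix $p>n$ and $\frac{n-2}2<\tau<n-2$. The space $W^{k,p}_{-\tau}$ consists of the functions $u$ with $\sum_{i\le k}\int\big(|x|^{\tau+i}|\del^iu|\big)^p|x|^{-n}dx<\infty$, and $L^p_{-\tau}=W^{0,p}_{-\tau}$.

\begin{definition}
An \emph{AE end} of a possibly incomplete manifold $(M^n,\gamma)$ is a closed domain $\E\subset M$, identified with $\{x\in\R^n:|x|\ge r_0\}$, such that $\gamma_{ij}-\delta_{ij}\in W^{2,p}_{-\tau}(\E)$ and $R_\gamma\in L^1(\E)$. For an SMMS we require instead that $g_{ij}-\delta_{ij},\,f\in W^{2,p}_{-\tau}(\E)$ and $R_f\in L^1(\E)$.
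\end{definition}

The decay assumed in \cite{LLS} implies these conditions, after decreasing $\tau$. Functions in $W^{2,p}_{-\tau}$ are $O(|x|^{-\tau})$ and have gradient $O(|x|^{-\tau-1})$. In \eqref{eq:wmass}, $S_\rho=\{|x|=\rho\}$, and the normal $\mathbf n$ and area element $dA$ are Euclidean. The ADM mass $\mass(\gamma)$ is \eqref{eq:wmass} with $f=0$; it is finite and independent of the chart \cite{Bartnik}. We write $\omega$ for the area of the unit sphere in $\R^n$, and
\[
\Phi(u)=\lim_{\rho\to\infty}\int_{S_\rho}\del_{\mathbf n}u\,dA
\]
for the flux of $u$, when it exists. If $u>0$ and $u-1\in W^{2,p}_{-\tau}(\E)$, then $\gamma'=u^{4/(n-2)}\gamma$ satisfies the standard formulas
\begin{equation}\label{eq:conformal}
R_{\gamma'}=u^{-\frac{n+2}{n-2}}(-a\Delta_\gamma u+R_\gamma u),\qquad \mass(\gamma')=\mass(\gamma)-a\Phi(u).
\end{equation}
For the metric \eqref{eq:gtilde}, with scalar curvature $\tilde R$, the same computation gives \cite[Lemmas 2.4 and 2.5]{LLS}
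\begin{equation}\label{eq:LLS}
\tilde R=e^{\frac{2f}{n-1}}R^m_f+c_m|\nabla f|_{\tilde g}^2,\qquad \mass(\tilde g)=\mass_f(g).
\end{equation}
In particular, an AE end of $\mathcal M$ is an AE end of $(M,\tilde g)$.

We use two further results. Call an AE end \emph{harmonically flat} if, for large $|x|$, the metric is $U^{4/(n-2)}\delta$ with $U$ a Euclidean harmonic function tending to $1$.

\begin{theorem}[{Density \cite[Theorem 1.2]{LLU}}]\label{thm:density}
Let $(M^n,\gamma)$, $n\ge3$, have an AE end. Let $K\subset M$ be compact and $\eps>0$. There is a metric $\gamma'$ for which the end is harmonically flat and
\[
|\mass(\gamma')-\mass(\gamma)|+\|\gamma'-\gamma\|_{C^1(K)}+\sup_K|R_{\gamma'}-R_\gamma|<\eps,\qquad(1-\eps)\gamma\le\gamma'\le(1+\eps)\gamma .
\]
Moreover, $R_{\gamma'}\ge0$ wherever $R_\gamma\ge0$.
\end{theorem}

For a symmetric $2$-tensor $k$, let $2\mu=R_\gamma+(\tr k)^2-|k|^2$ and $J=\operatorname{div}(k-(\tr k)\gamma)$.

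\begin{theorem}[Positive energy]\label{thm:PET}
Let $(N^n,\gamma)$, $n\ge3$, be complete and oriented, with a single end, which is harmonically flat. If $\mu\ge|J|$ for some smooth compactly supported $k$, then $\mass(\gamma)\ge0$.
\end{theorem}

See \cite{SY81,Eichmair} for $n\le7$ and \cite{Witten} for the spin case. For all $n$ this is a special case of \cite[Theorem 1.2]{HKLZ}; the version with $\mu>|J|$ is also proved in \cite[Theorem 1.1]{BW2}. We only need $k=-\frac h{n-1}\gamma$ for a function $h$. Then $2\mu=R_\gamma+\frac n{n-1}h^2$ and $J=dh$, so the condition $\mu\ge|J|$ reads
\begin{equation}\label{eq:DEC}
R_\gamma+\frac n{n-1}h^2\ge2|\nabla h| .
\end{equation}

\subsection{A linear equation}\label{subsec:linear}

Let $(M,\gamma)$ have an AE end $\E$. The Sobolev inequality on $\E$ and the connectedness of $M$ give, for each compact $K\subset M$,
\begin{equation}\label{eq:poincare}
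\|\psi\|_{L^{2n/(n-2)}(\E)}+\|\psi\|_{L^2(K)}\le C_K\|\nabla\psi\|_{L^2(M)}
\end{equation}
whenever $\psi\in H^1_{\rm loc}(M)$ vanishes far out in $\E$. Fix a smooth $\phi_0\in\A$ supported in $\E$ with $0\le\phi_0\le1$.

For $V\in C^\infty(M)$ integrable on $\E$, put
\[
Q(\phi)=\int_M(|\nabla\phi|^2+V\phi^2)\,d\vol_\gamma,\qquad \I(V)=\inf_{\phi\in\A}Q(\phi).
\]
We call $V$ \emph{coercive} if $Q(\psi)\ge\delta_0\|\nabla\psi\|_{L^2}^2$ for some $\delta_0>0$ and all compactly supported $\psi$.

\begin{lemma}\label{lem:linear}
Let $V$ be coercive and belong to $L^1(\E)\cap L^p_{-\tau-2}(\E)$. Then $\I(V)$ is finite, and there is a smooth function $u>0$ on $M$ with
\[
\Delta u=Vu,\qquad u-1\in W^{2,p}_{-\tau}(\E),\qquad\Phi(u)=\I(V).
\]
\end{lemma}

\begin{proof}
By interpolation, $V\in L^{2n/(n+2)}(\E)\cap L^{n/2}(\E)$. So for compactly supported $\psi$, the bilinear form of $Q$ satisfies $|Q(\phi_0,\psi)|\le C\|\nabla\psi\|_{L^2}$, by \eqref{eq:poincare}. With coercivity this shows that $\I=\I(V)$ is finite.

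If $\phi_j\in\A$ is a minimizing sequence, then
\[
Q(\phi_i-\phi_j)\le2Q(\phi_i)+2Q(\phi_j)-4\I\to0 .
\]
Hence all minimizing sequences converge to the same function $u$, in the norms appearing in \eqref{eq:poincare}. The sequence $|\phi_j|$ is also minimizing, so $u\ge0$. Since $Q(\phi_j+t\psi)\ge\I$ for all $t$, we have
\begin{equation}\label{eq:almostcrit}
Q(\phi_j,\psi)^2\le(Q(\phi_j)-\I)\,Q(\psi).
\end{equation}
Thus $\Delta u=Vu$ weakly, and $u$ is smooth. As $u-1\in L^{2n/(n-2)}(\E)$, we have $u\not\equiv0$, and the strong maximum principle gives $u>0$.

To obtain the decay, cut off $\gamma-\delta$ and $V$ at a large radius. This extends $\Delta-V$ from a neighborhood of infinity to an operator $P$ on $\R^n$ that is a small perturbation of the Euclidean Laplacian. So $P:W^{2,p}_{-\tau}\to L^p_{-\tau-2}$ is an isomorphism \cite{Bartnik}. By the Sobolev inequality, $P$ is also injective on $\dot H^1=\{w\in L^{2n/(n-2)}:\nabla w\in L^2\}$. A cutoff $w$ of $u-1$ lies in $\dot H^1$ and has $Pw\in L^p_{-\tau-2}$. Since $W^{2,p}_{-\tau}\subset\dot H^1$, it follows that $w\in W^{2,p}_{-\tau}$.

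Finally, take $\psi=\phi_j-\phi_0$ in \eqref{eq:almostcrit}. These functions have bounded $Q$, so
\[
\I=\lim_{j\to\infty}Q(\phi_j,\phi_0)=\int_M\big(\langle\nabla u,\nabla\phi_0\rangle+Vu\phi_0\big)\,d\vol_\gamma=\Phi(u)
\]
by the divergence theorem.
\end{proof}

\subsection{Shielded metrics}\label{subsec:shield}

For a metric $\gamma$ on $M$, let $D(\gamma)$ be the supremum of the radii for which the closed $\gamma$-ball about $x_0$ is compact. Thus $D(\gamma)=\infty$ exactly when $\gamma$ is complete.

\begin{definition}\label{def:shield}
A metric $\gamma$ is \emph{shielded} by $F\in C^\infty(M)$ if
\begin{equation}\label{eq:shield1}
R_\gamma\ge\frac{n-1}n|\nabla F|^2
\end{equation}
outside a compact set, and
\begin{equation}\label{eq:shield2}
\sup_{0<\theta<1}\,(1-\theta)\,D(e^{2\theta F}\gamma)=\infty .
\end{equation}
\end{definition}

Condition \eqref{eq:shield2} holds if one of the metrics $e^{2\theta F}\gamma$ is complete. The weaker form is needed for $m=-n$.

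\begin{lemma}\label{lem:h}
Let $(M,\gamma)$ have an AE end $\E$ and be shielded by $F$. Suppose $K\supset\del\E$ is a compact set such that $R_\gamma>0$ on $K$ and \eqref{eq:shield1} holds outside $K$. Then there is a compact set $B$ with the following property. For every $T>0$ there is $h_T\in C^\infty(M)$ that vanishes on $\E$, equals $T$ outside $B\cup\E$, and satisfies \eqref{eq:DEC} strictly on $M\setminus\operatorname{int}\E$.
\end{lemma}

\begin{proof}
Choose a compact neighborhood $K'$ of $K$ on which $R_\gamma>0$. Choose a smooth function $\chi:M\to[0,1]$ that vanishes on $K\cup\E$ and equals $1$ outside $K'\cup\E$. By \eqref{eq:shield2} there are $\theta\in(0,1)$ and $L>0$ with $L+1<D(e^{2\theta F}\gamma)$ and with $(1-\theta)L$ as large as we please.

Let $\sigma$ be a smooth function that differs by at most $1$ from the $e^{2\theta F}\gamma$-distance to $x_0$ and satisfies $|\nabla\sigma|_\gamma\le2e^{\theta F}$ (see \cite{GW}). Then $B=\{\sigma\le L\}$ is compact. On $\Omega=\{\sigma<L\}$ define
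\[
h_0=\frac{4e^{\theta F}}{(1-\theta)(L-\sigma)},\qquad h=\chi h_0 .
\]
Differentiating,
\begin{equation}\label{eq:gradh}
2|\nabla h_0|\le2\theta h_0|\nabla F|+(1-\theta)h_0^2 .
\end{equation}
Outside $K$ we have $2h_0|\nabla F|\le\frac{n-1}n|\nabla F|^2+\frac n{n-1}h_0^2\le R_\gamma+\frac n{n-1}h_0^2$. Therefore, on $\Omega\setminus(K'\cup\E)$,
\[
R_\gamma+\frac n{n-1}h^2-2|\nabla h|\ge(1-\theta)\Big(R_\gamma+\frac1{n-1}h^2\Big)>0 .
\]
On $K'$, the functions $\sigma$ and $e^{\theta F}$ are bounded independently of $\theta$. So if $(1-\theta)L$ is large, then $K'\subset\Omega$ and $h_0\le C/((1-\theta)L)$ on $K'$. By \eqref{eq:gradh} we can then arrange that $2|\nabla h|<R_\gamma$ on $K'$. Hence $h$ satisfies \eqref{eq:DEC} strictly on $\Omega\setminus\operatorname{int}\E$.

Now set $h_T=T\tanh(h/T)$ on $\Omega$, $h_T=0$ on $\E$, and $h_T=T$ elsewhere. This function is smooth. Indeed, outside $K'\cup\E$ it equals $T\,\Theta\big(\tfrac T4(1-\theta)e^{-\theta F}(L-\sigma)\big)$, where the smooth function $\Theta(y)$ is $\tanh(1/y)$ for $y>0$ and $1$ for $y\le0$. Since $R_\gamma\ge0$ and $\sinh y\ge y$ for $y\ge0$, on $\Omega\setminus\operatorname{int}\E$ we have
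\[
R_\gamma+\frac n{n-1}h_T^2-2|\nabla h_T|\ge\sech^2(h/T)\Big(R_\gamma+\frac n{n-1}h^2-2|\nabla h|\Big)>0 .
\]
Outside $\Omega\cup\E$ we have $h_T=T$ and $\nabla h_T=0$, so the inequality is strict there too.
\end{proof}

The set $B$ does not depend on $T$. We may therefore choose a compact filling first and let $T$ absorb its negative scalar curvature afterwards. (For a general study of fill-ins satisfying $\mu\ge|J|$, see \cite{EKM}.)

\begin{lemma}\label{lem:fill}
Under the hypotheses of Lemma \ref{lem:h}, $\mass(\gamma)\ge0$.
\end{lemma}

\begin{proof}
The hypotheses pass to the orientation double cover, with $\E$ replaced by one of its two lifts. So we may assume that $M$ is oriented.

Choose a connected closed domain $N_0\subset M$ with smooth compact boundary, such that $B\cup\E$ lies in its interior and $N_0\setminus\E$ is precompact. If $\del N_0=\emptyset$, let $N=N_0$. Otherwise form the double of $N_0$, and replace the second copy of $\E$ by a ball. The resulting manifold $N$ is oriented and has the single end $\E$. It is spin if $M$ is.

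Extend $\gamma|_{N_0}$ to any metric on $N$, still called $\gamma$. Choose $T$ so large that $R_\gamma+\frac n{n-1}T^2>0$ on the compact set $N\setminus\operatorname{int}\E$, and extend $h_T|_{N_0}$ by the constant $T$. Then \eqref{eq:DEC} is strict on $N\setminus\operatorname{int}\E$, while on $\E$ we have $h_T=0$ and $R_\gamma\ge0$.

By Theorem \ref{thm:density}, there are metrics $\gamma'$ on $N$ with harmonically flat end and mass arbitrarily close to $\mass(\gamma)$, for which $h_T$ still satisfies \eqref{eq:DEC}. Theorem \ref{thm:PET} with $k=-\frac{h_T}{n-1}\gamma'$ gives $\mass(\gamma')\ge0$.
\end{proof}

We now remove the strict positivity assumption and obtain a lower bound for the mass. The conformal factors below are of the kind used for the mass--capacity inequality \cite{Bray,Bi}.

\begin{proposition}\label{prop:bound}
Let $(M,\gamma)$ be shielded and have an AE end. If $V\in C^\infty_c(M)$ is coercive and $aV\le R_\gamma$, then $\mass(\gamma)\ge a\,\I(V)$.
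\end{proposition}

\begin{proof}
Let $K$ be a compact set containing $\del\E$ and the support of $V$, outside of which \eqref{eq:shield1} holds. Take $\zeta\in C_c^\infty(M)$ with $\zeta\ge0$ and $\zeta>0$ on $K$. By \eqref{eq:poincare}, $W=V-\eta\zeta$ is coercive for small $|\eta|$. The function $\eta\mapsto\I(V-\eta\zeta)$ is concave and finite near $0$, hence continuous there.

Fix a small $\eta>0$, and let $u$ be the solution of $\Delta u=Wu$ from Lemma \ref{lem:linear}. For $0<\eps<1$ put $u_\eps=\eps+(1-\eps)u$ and $\gamma'=u_\eps^{4/(n-2)}\gamma$. By \eqref{eq:conformal}, $\E$ is an AE end of $\gamma'$ and
\begin{equation}\label{eq:deform}
u_\eps^{\frac{n+2}{n-2}}R_{\gamma'}=\eps R_\gamma+(1-\eps)(R_\gamma-aW)u,\qquad\mass(\gamma')=\mass(\gamma)-a(1-\eps)\I(W).
\end{equation}
On $K$ we have $(R_\gamma-aW)u\ge a\eta\zeta u>0$, so $R_{\gamma'}>0$ there for small $\eps$. Outside $K$ we have $W\le0$, so
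\[
R_{\gamma'}\ge u_\eps^{-\frac4{n-2}}R_\gamma\ge\frac{n-1}n|\nabla F|^2_{\gamma'} .
\]
Since $u_\eps\ge\eps$, condition \eqref{eq:shield2} also holds for $\gamma'$. Lemma \ref{lem:fill} now gives $\mass(\gamma')\ge0$. Let $\eps\to0$, and then $\eta\to0$.
\end{proof}

\subsection{The weighted positive mass theorem}\label{subsec:proof}

\begin{lemma}\label{lem:isshielded}
Under the hypotheses of Theorem \ref{thm:main}, $\tilde g$ is shielded by $F=\frac{b_m}{n-1}f$, and \eqref{eq:shield1} holds on all of $M$.
\end{lemma}

\begin{proof}
We have $\frac{n-1}n|\nabla F|_{\tilde g}^2=c_m|\nabla f|_{\tilde g}^2\le\tilde R$ by \eqref{eq:LLS}. To check \eqref{eq:shield2}, write
\[
g_\theta=e^{2\theta F}\tilde g=e^{-\frac{2(1-\theta b_m)}{n-1}f}g .
\]
If $g_\theta\ge w(d)^2g$ for a positive continuous function $w$, then the $g_\theta$-distance from $x_0$ to $x$ is at least $\int_0^{d(x)}w$. Since $g$ is complete, it follows that $D(g_\theta)\ge\int_0^\infty w$.

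In case (i), $\theta=1/b_m$ gives $g_\theta=g$, which is complete. In cases (iii) and (iv), with $\Lambda=n-1$ in the latter, choose $\theta<1$ such that $(1-\theta b_m)\Lambda\le n-1$. Then we can take $w(r)=C^{-1}(1+r)^{-1}$, so $g_\theta$ is complete. In case (ii) we have $b_m=1$, and $w(r)=\exp\big(-\frac{1-\theta}{n-1}(\eps r+C_\eps)\big)$ gives
\[
(1-\theta)D(g_\theta)\ge\frac{n-1}\eps\,e^{-\frac{(1-\theta)C_\eps}{n-1}} .
\]
Let $\theta\to1$, and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All norms and integrals in this proof refer to $\tilde g$. By \eqref{eq:LLS}, the integral in \eqref{eq:main} is
\[
E(\phi)=\int_M\big(a|\nabla\phi|^2+\tilde R\phi^2\big).
\]

(a) Take cutoff functions $\zeta_j\in C_c^\infty(M)$ with $0\le\zeta_j\le1$ that equal $1$ on an exhaustion of $M$. Proposition \ref{prop:bound} with $V=\zeta_j\tilde R/a$ gives $\phi_j\in\A$ such that
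\[
\int_M\big(a|\nabla\phi_j|^2+\zeta_j\tilde R\phi_j^2\big)\le\mass(\tilde g)+\tfrac1j .
\]
After truncation we may assume $0\le\phi_j\le1$. A subsequence converges in $L^2_{\rm loc}$ to a function $u$, with gradients converging weakly in $L^2$. By lower semicontinuity, $E(u)\le\mass(\tilde g)$.

It remains to approximate $u$ in energy by elements of $\A$. By Mazur's lemma, there are convex combinations $\phi_j'\in\A$ of the $\phi_i$ with $\phi_j'\to u$ almost everywhere and $\nabla\phi_j'\to\nabla u$ in $L^2$. Put $v=\max\{u,\phi_0\}$ and $\psi_j=\min\{\phi_j',v\}\in\A$. Then $\psi_j\to u$ almost everywhere and $\int\tilde Rv^2<\infty$, so $\int\tilde R\psi_j^2\to\int\tilde Ru^2$. Moreover,
\[
|\nabla(\psi_j-u)|\le|\nabla(\phi_j'-u)|+\mathbf 1_{\{\phi_j'>v\}}|\nabla(v-u)| .
\]
The last term tends to $0$ in $L^2$ by dominated convergence, because $\nabla(v-u)=0$ almost everywhere on $\{v=u\}$. Hence $E(\psi_j)\to E(u)\le\mass(\tilde g)=\mass_f(g)$, which proves \eqref{eq:main}.

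(b) Suppose $\mass_f(g)=0$. By (a) there are $\phi_j\in\A$ with $E(\phi_j)\to0$. Applying \eqref{eq:poincare} to $\phi_j-1$ shows that $\phi_j\to1$ in $L^2_{\rm loc}$, so $\tilde R\equiv0$. If $m\ne1-n$, then $c_m>0$ and \eqref{eq:LLS} forces $f$ to be constant, hence zero. If $m=1-n$, then $b_m=0$. In both cases $F\equiv0$, and \eqref{eq:shield2} says that $\tilde g$ is complete.

We continue with the deformation argument of \cite{SY79}. Let $\xi$ be a compactly supported symmetric $2$-tensor, and let $\gamma_t=\tilde g+t\xi$ for small $|t|$. This metric has zero mass and is shielded by $F=0$. The function $V_t=R_{\gamma_t}/a$ is $O(t)$ and is supported in a fixed compact set, so it is coercive for small $|t|$. For $\phi\in\A$, applying \eqref{eq:poincare} to $\phi-1$ gives
\[
\int_MV_t(\phi^2-1)\,d\vol_{\gamma_t}\ge-C|t|\big(\|\nabla\phi\|_{L^2}+\|\nabla\phi\|_{L^2}^2\big).
\]
Therefore Proposition \ref{prop:bound} yields
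\[
0\ge a\,\I(V_t)\ge\int_MR_{\gamma_t}\,d\vol_{\gamma_t}-Ct^2=-t\int_M\langle\Ric_{\tilde g},\xi\rangle+O(t^2).
\]
Since $t$ has either sign and $\xi$ is arbitrary, $\tilde g$ is Ricci flat. Because of the AE end, its asymptotic volume ratio is at least $1$. By the Bishop--Gromov theorem, $(M,\tilde g)$ is Euclidean space. The converse follows from \eqref{eq:LLS} and the chart independence of the mass.
\end{proof}

\section{Spaces of negative mass}\label{sec:examples}

We read \eqref{eq:LLS} backwards. Given $\tilde g$ and $f$, the metric $g=e^{2f/(n-1)}\tilde g$ has $R^m_f\ge0$ exactly when $\tilde R\ge c_m|\nabla f|_{\tilde g}^2$. From now on, $z=|x|^{2-n}$. This function is harmonic on $\R^n\setminus\{0\}$, and $\Phi(z)=-(n-2)\omega$.

\subsection{The range $-n\le m\le1-n$}\label{subsec:ex1}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)--(c)]
Let $-n\le m<1-n$, so that $b=b_m\in(0,1]$. On $M=\{|x|>1\}$ define
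\begin{equation}\label{eq:example}
\tilde g=(1-z)^{\frac2{n-1}}\delta,\qquad f=-\frac nb\log(1-z^2),\qquad g=e^{\frac{2f}{n-1}}\tilde g .
\end{equation}
Here $\tilde g=U^{4/(n-2)}\delta$ with $U=(1-z)^\alpha$ and $\alpha=\frac{n-2}{2(n-1)}$. We have $a\alpha=2$ and $a\alpha(1-\alpha)=\frac n{n-1}$, so \eqref{eq:conformal} gives
\[
\mass(\tilde g)=-2(n-2)\omega<0,\qquad\tilde R=\frac n{n-1}\,\frac{|\nabla z|_{\tilde g}^2}{(1-z)^2}.
\]
Since $0<z<1$,
\[
c_m|\nabla f|_{\tilde g}^2=\frac n{n-1}\,\frac{|\nabla z|_{\tilde g}^2}{(1-z)^2}\Big(\frac{2z}{1+z}\Big)^2<\tilde R .
\]
Thus $R^m_f>0$ and $\mass_f(g)<0$, and $\{|x|\ge2\}$ is an AE end.

As $y=|x|-1\to0$, we have $f=-\frac nb\log y+O(1)$, and $g$ is comparable to $y^{-2q}\delta$, where
\[
q=1+\frac{n(1-b)}{(n-1)b}\ge1 .
\]
So $g$ is complete. If $b=1$, then $d$ is comparable to $|\log y|$ near $y=0$, and hence $f\le C(1+d)$. Multiplying $g$ by a large constant, and rescaling the coordinates, gives (a). If $b<1$, then $d$ is comparable to $y^{1-q}$, so near $y=0$
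\[
f=\frac n{b(q-1)}\log d+O(1)=\frac{n-1}{1-b}\log d+O(1).
\]
This gives (b). Finally, these examples satisfy $R^{1-n}_f=R^m_f+c_m|\nabla f|^2>0$, and $\frac{n-1}{1-b_m}\to n-1$ as $m\uparrow1-n$. This gives (c).
\end{proof}

\subsection{The range $1-n<m<0$}

Here $c_m<0$, so a steep weight makes up for negative scalar curvature.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(d)]
Let $U$ be a smooth positive function on $\R^n$ that equals $1-z$ for $|x|\ge2$. Then $\tilde g=U^{4/(n-2)}\delta$ has negative mass, and $\tilde R=0$ for $|x|\ge2$. Take $\psi\in C_c^\infty(\R^n)$ with $\psi=x_1$ for $|x|\le2$. For large $\Lambda$, the weight $f=\Lambda\psi$ satisfies $\tilde R\ge c_m|\nabla f|_{\tilde g}^2$ everywhere.
\end{proof}

By \cite[Corollary 1.8]{LLS}, a closed spin manifold with $R^m_f>0$ and $m\notin[1-n,0]$ has no nontrivial harmonic spinors. That paper leaves open whether the same is true for $1-n<m<-1$. It is false for every such $m$.

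\begin{proposition}\label{prop:spinors}
Let $1-n<m<0$. Every conformal class on a closed manifold $M^n$, $n\ge3$, contains a metric $g$ with $R^m_f>0$ for some weight $f$. In particular, there is such a metric on $T^n$ with nontrivial harmonic spinors.
\end{proposition}

\begin{proof}
Let $\psi$ be a Morse function. Choose $\tilde g$ in the conformal class with $\tilde R>0$ at the finitely many critical points of $\psi$. By \eqref{eq:conformal}, it suffices to take a conformal factor whose Laplacian is very negative at these points. For large $\Lambda$ and $f=\Lambda\psi$, compactness gives $\tilde R>c_m|\nabla f|_{\tilde g}^2$ on $M$. So $g=e^{2f/(n-1)}\tilde g$ has $R^m_f>0$.

A flat torus with the trivial spin structure has parallel spinors, and the dimension of the space of harmonic spinors is a conformal invariant \cite{Hitchin}. This proves the last claim.
\end{proof}

\section{Applications}\label{sec:applications}

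\subsection{The capacity of the set where the weight is large}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
We work in the metric $\tilde g$. Let $s=\min\{\kappa t,\frac\pi2\}$ and $0<\eps<s$. Define
\[
\vartheta=\big(s-\max\{\kappa|f|,\eps\}\big)_+ .
\]
This function is locally Lipschitz and satisfies $|\nabla\vartheta|\le\kappa|\nabla f|$. It vanishes on $\{|f|\ge t\}$ and equals $s-\eps$ far out in $\E$. So for $\phi\in\A$, the function $\phi\sin\vartheta/\sin(s-\eps)$ is a competitor for $\Capa(t)$. By the Cauchy--Schwarz inequality,
\[
a|\nabla(\phi\sin\vartheta)|^2\le a|\nabla\phi|^2+a\phi^2|\nabla\vartheta|^2\le a|\nabla\phi|^2+c_m|\nabla f|^2\phi^2 .
\]
Integrating and using \eqref{eq:main} gives $a\sin^2(s-\eps)\Capa(t)\le\mass_f(g)$. Let $\eps\to0$.

For optimality, let $s=\kappa t<\frac\pi2$. Choose a smooth concave function $\Psi$ with $\Psi(y)=y$ for $y\le1-\eps$ and $\Psi(y)=1$ for $y\ge1+\eps$. Then $w=\Psi(z)$ is a smooth superharmonic function on $\R^n$ with $0<w\le1$. Put
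\[
f=tw,\qquad\vartheta=s(1-w),\qquad U=\frac{\cos\vartheta}{\cos s},\qquad\tilde g=U^{\frac4{n-2}}\delta,\qquad g=e^{\frac{2f}{n-1}}\tilde g .
\]
Since $\vartheta$ is subharmonic with values in $[0,\frac\pi2)$, we have $-\Delta_\delta U\ge U|\nabla\vartheta|_\delta^2$. Hence $\tilde R\ge a|\nabla\vartheta|_{\tilde g}^2=c_m|\nabla f|_{\tilde g}^2$, that is, $R^m_f\ge0$. Near infinity $U=1+(s\tan s)z+O(z^2)$, so
\[
\mass_f(g)=a(n-2)\omega\,s\tan s .
\]
The set $\{f\ge t\}$ is a ball $\{z\ge z_\eps\}$ with $|z_\eps-1|\le\eps$. Its capacitary potential is a function $\psi(z)$, and such a function has energy $(n-2)\omega\int U^2(\psi')^2\,dz$. Minimizing gives
\[
\Capa(t)=(n-2)\omega\Big(\int_0^{z_\eps}U^{-2}\,dz\Big)^{-1}\longrightarrow\frac{(n-2)\omega\,s}{\sin s\cos s}\qquad\text{as }\eps\to0 .
\]
Therefore $\mass_f(g)/\Capa(t)\to a\sin^2s$.
\end{proof}

\subsection{Integral curvature conditions}

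In this subsection all norms and integrals refer to $g$.

\begin{proof}[Proof of Theorem \ref{thm:integral}]
(a) We may assume $\lambda_s(g)>-\infty$. Testing with $\phi_0+t\psi$ and letting $t\to\infty$ shows that $\int(s|\nabla\psi|^2+R\psi^2)\ge0$ for compactly supported $\psi$. Choose $s'$ with $\max\{s,4\}<s'<\frac{4n}{n-1}$. Then $V=R/s'$ is coercive. Let $u$ be given by Lemma \ref{lem:linear}, and define
\[
f=-\frac{s'}2\log u,\qquad1+\frac1m=\frac4{s'} .
\]
Then $m<-n$, and the equation $s'\Delta u=Ru$ becomes $R^m_f=0$. Also $R_f=\frac1m|\nabla f|^2\in L^1(\E)$, so $\E$ is an AE end of this SMMS. By Theorem \ref{thm:main},
\[
0\le\mass_f(g)=\mass(g)-s'\Phi(u)=\mass(g)-\lambda_{s'}(g)\le\mass(g)-\lambda_s(g).
\]
If equality holds, then $\mass_f(g)=0$ and $(M,g)$ is Euclidean space.

(b) Write $\beta=1+\frac1m$. Both $R$ and $R_f$ are integrable on $\E$, so $\Delta f$ is too, and $\mass_f(g)=\mass(g)+2\Phi(f)$. Let $\psi\in\A$. We may take $\phi=e^{f/2}\psi$ in \eqref{eq:BW}: cut off the exponent $f$ in $\{r\le|x|\le2r\}$ and let $r\to\infty$, using $|x|^{-\tau-1}\in L^2(\E)$ and $R^m_f\in L^1(\E)$. After an integration by parts, we obtain
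\begin{equation}\label{eq:BWconv}
0\le2\Phi(f)+\int_M\Big(2|\nabla\psi|^2+R\psi^2-2\psi\langle\nabla\psi,\nabla f\rangle-\big(\beta-\tfrac12\big)\psi^2|\nabla f|^2\Big).
\end{equation}
The last two terms of the integrand sum to at most $\frac2{2\beta-1}|\nabla\psi|^2$. Hence $\lambda_s(g)\ge-2\Phi(f)$ for $s=\frac{4\beta}{2\beta-1}$. The condition $\beta>\frac n{n+1}$ gives $0<s<\frac{4n}{n-1}$, so by (a),
\[
\mass_f(g)\ge\mass(g)-\lambda_s(g)\ge0 .
\]
If $\mass_f(g)=0$, then $(M,g)$ is Euclidean space and $\Phi(f)=0$. Taking $\psi=1$ in \eqref{eq:BWconv} gives $\nabla f=0$, so $f\equiv0$.

(c) Take the example \eqref{eq:example} with $m=-n$. It has $R^{-n}_f>0$ and $\Phi(f)=0$, so $\mass(g)=\mass_f(g)<0$. For $s=\frac{4n}{n-1}$ and $\phi\in\A$, integration by parts gives
\[
\int_M\big(s|\nabla\phi|^2+R\phi^2\big)=\int_M\Big(s\Big|\nabla\phi+\frac{n-1}{2n}\phi\nabla f\Big|^2+R^{-n}_f\phi^2\Big).
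\]
So $\lambda_s(g)\ge0>\mass(g)$.

Next let $f_1=\frac{n+1}nf$. Then $\mass_{f_1}(g)=\mass(g)<0$ and
\[
R^{-(n+1)}_{f_1}=R^{-n}_f+\frac2n\big(\Delta f-|\nabla f|^2\big).
\]
Integrating by parts once more,
\[
\int_M\big(2|\nabla\phi|^2+R^{-(n+1)}_{f_1}\phi^2\big)e^{-f_1}=\int_M\Big(2\Big|\nabla\phi-\frac1n\phi\nabla f\Big|^2+R^{-n}_f\phi^2\Big)e^{-f_1}.
\]
Thus $(g,f_1)$ satisfies \eqref{eq:BW}, even strictly, with $m=-(n+1)$. For this value, $1+\frac1m=\frac n{n+1}$.
\end{proof}

\subsection{A conditional Penrose inequality}

Instead of filling in $\del N_0$, one can keep it as a trapped boundary. For a manifold with an AE end, call $\Sigma$ \emph{enclosing} if it is the smooth compact (possibly empty) boundary of a closed domain $\Omega$ that contains the far part of $\E$ and has $\Omega\setminus\E$ precompact. Consider the following case of the spacetime Penrose inequality.

\begin{enumerate}
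\item[(P)] Let $(N,\gamma,k)$ be as in Theorem \ref{thm:PET}, except that $N$ has nonempty compact boundary. Suppose $H+\tr_{\del N}k<0$, where $H$ is the mean curvature for the normal pointing into $N$. Then $\mass(\gamma)\ge(n-1)\omega\,(A/\omega)^{\frac{n-2}{n-1}}$, where $A$ is the infimum of the areas of enclosing hypersurfaces.
\end{enumerate}

A proof of the spacetime Penrose inequality in all dimensions is announced in \cite{OpenAI}. We treat (P) as a hypothesis, and nothing above depends on it.

\begin{proposition}
Assume (P) in dimension $n$. Let $\mathcal M$ be an orientable SMMS satisfying the hypotheses of Theorem \ref{thm:main}, and let $A_f$ be the infimum of $\int_\Sigma e^{-f}dA_g$ over enclosing hypersurfaces $\Sigma$. Then
\[
\mass_f(g)\ge(n-1)\omega\,(A_f/\omega)^{\frac{n-2}{n-1}} .
\]
\end{proposition}

\begin{proof}
The weighted area of $\Sigma$ is its $\tilde g$-area. In the proof of Proposition \ref{prop:bound}, take $\gamma=\tilde g$ and $V=0$, and fix $\eta$. Since $\tilde R\ge0$, formula \eqref{eq:deform} shows that $\gamma'$ satisfies the hypotheses of Lemma \ref{lem:h} for every $\eps\in(0,1)$. Moreover $\gamma'\ge\eps^{4/(n-2)}\tilde g$, and $\mass(\gamma')\to\mass_f(g)$ as $\eps\to1$.

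Choose $N_0$ for $\gamma'$ as in Lemma \ref{lem:fill}. If $\del N_0=\emptyset$, then $A_f=0$ and Theorem \ref{thm:main} applies. Otherwise choose $T>0$ with $T>\max_{\del N_0}H$. The tensor $k=-\frac{h_T}{n-1}\gamma'$ then has $H+\tr_{\del N_0}k=H-T<0$.

Theorem \ref{thm:density} makes the end harmonically flat while preserving this inequality and \eqref{eq:DEC}. It changes the mass by an arbitrarily small amount, and areas by a factor arbitrarily close to $1$. Every enclosing hypersurface of $N_0$ is enclosing in $M$. Apply (P) to $N_0$ and let $\eps\to1$.
\end{proof}

In contrast with the weighted inequality of \cite{McC1}, no horizon is required. For $n=3$ and $f\equiv0$, a horizon-free inequality of this type was proved by Zhu \cite{Zhu2}.

\end{document}
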